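\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\roo}{\varrho}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\udim}{\overline{dim}}
\DeclareMathOperator{\ldim}{\underline{dim}}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}

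\begin{document}

\title{Densities and local dimensions for arbitrary cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, K\"aenm\"aki, and Suomala found an integral test for the decay of the relative mass of a half-ball at typical points of a measure on $\R^n$. We extend it to a necessary and sufficient test for every closed cone. We obtain optimal bounds for local dimensions computed via narrow non-symmetric cones, and we determine which Borel cones in the plane compute the dimension of all measures of a given exact dimension. For self-similar measures we prove logarithmic lower bounds with no separation condition, and we identify the best exponent under strong separation.
\end{abstract}

\maketitle

\section{Introduction and notation}

Given a cone $C\subset\R^n$ with vertex at the origin, write $C(x)=x+C$ and $C(x,r)=B(x,r)\cap C(x)$. The local dimensions $\udimloc(\mu,x)$ and $\ldimloc(\mu,x)$ of a measure $\mu$ are the upper and lower limits of $\log\mu(B(x,r))/\log r$ as $r\downarrow0$. Using $C(x,r)$ in place of $B(x,r)$ gives the \emph{conical dimensions} $\udim_C(\mu,x)$ and $\ldim_C(\mu,x)$, which can only be larger. Feng, K\"aenm\"aki, and Suomala \cite{FKS} asked which cones and measures satisfy
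\begin{equation}\label{eq:dim}
 \udim_C(\mu,x)=\udimloc(\mu,x)\quad\text{and}\quad\ldim_C(\mu,x)=\ldimloc(\mu,x)
\end{equation}
almost everywhere, and how quickly the ratio
\[
 R_C(x,r)=\frac{\mu(C(x,r))}{\mu(B(x,r))}
\]
can decay. Their main result \cite[Theorem 2.1]{FKS} concerns a closed half-space $C$. If $f$ is increasing and $\int_0^1f(r)\,dr/r<\infty$, then $\liminf_{r\downarrow0}R_C(x,r)/f(r)\ge1$ almost everywhere, for every measure. For circular cones wider than a half-space this is uniform in the direction, and the integral condition cannot be weakened.

We find the sharp integral test for every closed cone, and for every compact family of closed cones (Theorem \ref{thm:main}). In general a small ball has to be attached at the vertex, and the integral acquires a weight, which counts how many points can avoid each other's cones. For a half-space the weight is $1$ and no ball is needed.

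For narrow non-symmetric cones we obtain two further sharp integral tests and the best possible bounds for the conical dimensions (Theorems \ref{thm:rates} and \ref{thm:narrow}). This answers the questions in \cite[Remark 3.5]{FKS}, and the accompanying examples show that the hypothesis of \cite[Theorem 3.4]{FKS} has to be corrected. We also treat cones with empty interior. If $\mu$ has exact dimension greater than $n-1$, then \eqref{eq:dim} holds precisely for the Borel cones of positive Lebesgue measure (Corollary \ref{cor:plane}). Lastly, we remove the open set condition from the estimate for self-similar measures in \cite[Theorem 4.1]{FKS}. Under strong separation we give a formula for the best exponent, as asked in \cite[Remark 4.5]{FKS}, valid for all but countably many apertures.

The classical theory of conical densities is presented in \cite{Mattila95}, and cones made of a measurable family of planes were studied for Hausdorff measures in \cite{Mattila88}. For general measures of large dimension, $R_C$ is known to be bounded below along a sequence of scales \cite{CKRS,KRS}, and even on a positive proportion of scales \cite{SSS,KSS}. For \eqref{eq:dim} one must also know where these scales lie. For the relation between conical sums and rectifiability, see \cite{BN,Dabrowski}. We keep the Borel--Cantelli scheme of \cite{FKS}, but replace its covering lemma by the probabilistic proof of a weak form of Tur\'an's theorem \cite[\S3.2]{AS}. The use of Tur\'an's theorem for measures goes back to Katona; see \cite{Katona}.

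Our notation is as follows. Measures are nonzero Radon measures, balls are closed, and $B(x,0)=\{x\}$. A measure has \emph{exact dimension} $s$ if both local dimensions equal $s$ almost everywhere. A \emph{gauge} is a nondecreasing function $f\colon(0,1]\to(0,\infty)$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on the points and scales considered.

A \emph{cone} is a nonempty Borel set $C$ with $\lambda C=C$ for all $\lambda>0$. For a nonempty family $\CC$ of cones, $R_\CC$, $\udim_\CC$, and $\ldim_\CC$ are defined with $\inf_{C\in\CC}\mu(C(x,r))$ in place of $\mu(C(x,r))$. A family of closed cones is \emph{compact} if the sets $C\cap B(0,1)$ form a compact family in the Hausdorff metric.

For $1\le m\le n-1$, let $G(n,n-m)$ be the Grassmannian and $\gamma$ its invariant probability measure. For $V\in G(n,n-m)$, $\theta\in S^{n-1}$, and $0<\alpha\le1$, put
\begin{gather*}
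 X(V,\alpha)=\{y:\dist(y,V)<\alpha|y|\},\qquad H(\theta,\alpha)=\{y:y\cdot\theta>\alpha|y|\},\\
 C_{V,\theta,\alpha}=\{y\in X(V,\alpha):y\cdot\theta<\alpha|y|\}.
\end{gather*}
Let $\CC_\alpha$ be the family of all the open cones $C_{V,\theta,\alpha}$ with given $m$ and $\alpha$. The non-symmetric cone $X(V,\alpha)\setminus H(\theta,\alpha)$ of \cite{FKS} contains $C_{V,\theta,\alpha}$ and is contained in $C_{V,\theta,\alpha'}$ for $\alpha'>\alpha$. Observe that
\begin{equation}\label{eq:sym}
 C_{V,\theta,\alpha}\cup(-C_{V,\theta,\alpha})=X(V,\alpha).
\end{equation}
By compactness, we may fix a finite family $\CC'_\alpha\subset\CC_{\alpha/2}$ such that each member of $\CC_\alpha$ contains a member of $\CC'_\alpha$. If $\alpha<\alpha'$ and $K=1+2/(\alpha'-\alpha)$, the triangle inequality gives
\begin{equation}\label{eq:shift}
 C_{V,\theta,\alpha}(x)\setminus C_{V,\theta,\alpha'}(z)\subset B(x,K|x-z|).
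\end{equation}
We call $\mu$ \emph{purely $m$-unrectifiable} if it vanishes on the graph of every Lipschitz map $V^\perp\to V$, $V\in G(n,n-m)$. This is a weaker requirement than vanishing on all $m$-rectifiable sets.

A self-similar set $E$ is the attractor of contracting similitudes $f_1,\dots,f_\kappa$, $\kappa\ge2$, with ratios $r_i$. Let $\Sigma$, $\Sigma_l$, and $\Sigma_*$ be the sets of infinite words, words of length $l$, and finite words, and let $\pi\colon\Sigma\to E$ be the coding map. A self-similar measure is $\mu=\pi\nu$, where $\nu$ is the Bernoulli measure with weights $p_i>0$. For a word $u$ we write $f_u$, $r_u$, $p_u$ for the usual composition and products, $E_u=f_u(E)$, $[u]$ for the cylinder, and $u^-$ for $u$ without its last symbol. For $0<\roo<1$, let $\Lambda_\roo=\{u:r_u\le\roo<r_{u^-}\}$. \emph{Strong separation} means that the sets $f_i(E)$ are disjoint.

\section{General measures on arbitrary cones}

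Let $\CC$ be a family of cones and $\delta\ge0$. A finite set $F$ is \emph{$\delta$-free} if its points are more than $\delta$ apart and for each $x\in F$ there is $C\in\CC$ with $F\cap C(x)\subset\{x\}$. Define
\[
 N(\delta)=\sup\{\#F:F\subset B(0,1)\text{ is $\delta$-free}\},\qquad
 d(\CC)=\limsup_{\delta\downarrow0}\frac{\log N(\delta)}{\log(1/\delta)}.
\]
Subsets of free sets are free. Passing to a maximal subset with distances greater than $\delta$ and comparing volumes, we get
\begin{equation}\label{eq:doubling}
 N(\delta)\le N(\delta/\lambda)\le(2\lambda+1)^nN(\delta)\qquad(\lambda\ge1).
\end{equation}
Our main theorem says that $N$ determines the possible rates of decay.

\begin{theorem}\label{thm:main}
Let $\CC$ be a family of cones and $f$ a gauge. Let $\delta\colon(0,1]\to[0,\frac14]$ be a Borel function such that $\delta(r)\le K\delta(r')$ whenever $\frac12\le r/r'\le2$, for some $K\ge1$. Consider the condition
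\begin{equation}\label{eq:test}
 \int_0^1N(\delta(r))\,\frac{f(r)}r\,dr<\infty
\end{equation}
and, for a measure $\mu$, the density
\[
 L(x)=\liminf_{r\downarrow0}\inf_{C\in\CC}\frac{\mu\bigl(C(x,r)\cup B(x,\delta(r)r)\bigr)}{f(r)\mu(B(x,r))}.
\]

(1) Suppose $\CC$ is countable or consists of closed cones. If \eqref{eq:test} holds, then $L=\infty$ $\mu$-almost everywhere for every measure $\mu$.

(2) Suppose $\CC$ is a compact family of closed cones and $\R^n\notin\CC$. If \eqref{eq:test} fails, then $L=0$ $\mu$-almost everywhere for some measure $\mu$.
\end{theorem}

The choice $\delta\equiv0$ gives a dichotomy. Either a family obeys the same test as a half-space, or it obeys none.

\begin{corollary}\label{cor:large}
Let $\CC$ be as in Theorem \ref{thm:main}(2). If $N(0)<\infty$, then for every measure and every gauge with $\int_0^1f(r)\,dr/r<\infty$ we have $R_\CC(x,r)/f(r)\to\infty$ almost everywhere. In particular, \eqref{eq:dim} holds for $\CC$. If $N(0)=\infty$, then for every gauge there is a measure with $\liminf_{r\downarrow0}R_\CC(x,r)/f(r)=0$ almost everywhere. In particular, $\udim_\CC(\mu,x)=\infty$ almost everywhere for some $\mu$.
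\end{corollary}

Taking $\delta$ to be a power of $r$ gives dimension bounds.

\begin{corollary}\label{cor:dim}
Let $\CC$ be as in Theorem \ref{thm:main}(1), $d\ge d(\CC)$, and let $\mu$ be a measure. Write $s=\ldimloc(\mu,x)$ and $t=\udimloc(\mu,x)$. For $\mu$-almost all $x$,
\[
 \ldim_\CC(\mu,x)\le\max\{s,d\}\quad\text{if }t>d,\qquad
 \udim_\CC(\mu,x)\le s\,\frac{t-d}{s-d}\quad\text{if }s>d.
\]
Thus \eqref{eq:dim} holds for $\CC$ if $\mu$ has exact dimension greater than $d(\CC)$.
\end{corollary}

\begin{remark}\label{rem:main}
(1) A cone with $C\cup(-C)\supset\R^n\setminus\{0\}$ has $N(0)=1$. For the family $\{\R^n\setminus H(\theta,\alpha)\}_{\theta\in S^{n-1}}$, the directions attached to two points of a free set satisfy $(y-x)\cdot(\theta_x-\theta_y)>2\alpha|y-x|$. They are therefore $2\alpha$-separated, and $N(0)<\infty$. So both parts of \cite[Theorem 2.1]{FKS} are special cases of Theorem \ref{thm:main}(1).

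(2) The threshold $d(C)$ is optimal for every open cone $C\ne\R^n$. Indeed, the nonempty compact sets $F\subset[0,1]^n$ with $(F-F)\cap C=\emptyset$ form a family closed under Hausdorff limits and under passing to nonempty magnified pieces $(\lambda F+u)\cap[0,1]^n$. By Furstenberg's theorem \cite[Theorem 5.1]{Furstenberg}, such a family contains a set whose Hausdorff dimension is the growth exponent of the largest covering numbers in the family. Here that exponent is $d(C)$. Frostman measures on this set have lower local dimension at least $d(C)-\eps$, with $\eps>0$ arbitrary, and satisfy $\mu(C(x))=0$ on their support.
\end{remark}

The first part of the theorem rests on an estimate at a single scale. For a cube $Q$ of diameter $r$, let $Q^*$ be its closed $2r$-neighbourhood. As $Q$ runs over a grid, the sets $Q^*$ have bounded overlap.

\begin{lemma}\label{lem:turan}
Let $\CC$ be as in Theorem \ref{thm:main}(1), $0<r\le1$, $0\le\delta\le1$, $\eps>0$, and
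\[
 A=\Bigl\{x:\inf_{C\in\CC}\mu\bigl(C(x,r)\cup B(x,\delta r)\bigr)<\eps\mu(B(x,2r))\Bigr\}.
\]
Then $\mu(A\cap Q)\le4\eps N(\delta)\mu(Q^*)$ for every cube $Q$ of diameter $r$. Consequently, $\mu(A\cap B)\lesssim\eps N(\delta)$ for each fixed ball $B$.
\end{lemma}

\begin{proof}
Put $K_C=C(0,r)\cup B(0,\delta r)$. If the cones are closed, these sets are compact and have a countable subfamily that is dense in the Hausdorff metric. Since $\mu$ is upper semicontinuous on compact sets, passing to this subfamily does not change the infimum. We may thus assume that $\CC$ is countable, so that $A$ is a Borel set.

For $x\in A$, let $C_x$ be the first cone with $\mu(x+K_{C_x})<\eps\mu(B(x,2r))$, and write $x\to y$ if $y\in x+K_{C_x}$. This relation is Borel, and $x\to x$.

We may assume that $N=N(\delta)<\infty$ and $w=\mu(A\cap Q)>0$. Choose $x_1,\dots,x_{2N}$ independently with law $w^{-1}\mu|_{A\cap Q}$. For $i\ne j$, the probability that $x_i\to x_j$ is at most $\eps\mu(Q^*)/w$. Delete each index $i$ such that $x_i\to x_j$ for some $j\ne i$. The remaining points have mutual distances in $(\delta r,r]$, and none of them lies in the cone attached to another. After a translation and scaling by $1/r$, they form a $\delta$-free subset of $B(0,1)$. Hence at least $N$ indices are deleted. Taking expectations gives $N\le4N^2\eps\mu(Q^*)/w$, which is the first claim. The second follows by summing over a grid.
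\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Since $f$ may be multiplied by any constant, it suffices to show that $L\ge1$. Let $A_k$ be the set of Lemma \ref{lem:turan} with the parameters $r=2^{-k-1}$, $\delta=\delta(2^{-k})/K$, and $\eps=f(2^{-k})$. For each ball $B$, the lemma and \eqref{eq:doubling} give
\[
 \sum_{k\ge1}\mu(A_k\cap B)\lesssim\sum_{k\ge1}\int_{2^{-k}}^{2^{-k+1}}N(\delta(r))\frac{f(r)}r\,dr<\infty.
\]
So almost every $x$ lies in only finitely many $A_k$. If $x\notin A_k$ and $2^{-k-1}\le r\le2^{-k}$, then for all $C\in\CC$,
\[
 \mu\bigl(C(x,r)\cup B(x,\delta(r)r)\bigr)\ge f(2^{-k})\mu(B(x,2^{-k}))\ge f(r)\mu(B(x,r)).
\]

(2) By compactness there are $0<\eta<\frac1{20}$ and finitely many balls $B(v,4\eta)$ with $|v|=\frac12$ such that each $C\in\CC$ misses one of them. Put $\roo_k=\eta^k$ and $\delta_k=\delta(\roo_k)$. The failure of \eqref{eq:test} and \eqref{eq:doubling} imply that $\sum_kf(\roo_k)N(\delta_k)=\infty$.

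Take a nonempty $\delta_k$-free set in $B(0,1)$, scale it by $\eta$, pass to a maximal subset with distances greater than $\delta_k$, and keep the points whose cones miss the most frequently missed ball. A fixed proportion of the points survives. In this way we obtain nonempty $\delta_k$-free sets $F_k\subset B(0,\eta)$ with $\sum_kf(\roo_k)\#F_k=\infty$, such that the cones $C_y$ attached to the points $y\in F_k$ all miss one ball $B(v_k,4\eta)$. Choose positive numbers $\eps_k=o(f(\roo_k))$ with $\sum_k\eps_k\#F_k=\infty$, and put $q_k=\min\{\frac12,\eps_k\#F_k\}$. Then $\sum_kq_k=\infty$.

We distribute mass over a tree of balls, starting with unit mass on $B(0,2)$. A ball $B(z,2\roo_k)$ is said to have level $k$. It passes the proportion $1-q_k$ of its mass to a \emph{heavy} child $B(z+\roo_kv_k,2\roo_{k+1})$. It shares the rest equally among the \emph{light} children $B(z+\roo_ky,2\roo_l)$, $y\in F_k$. Here $l=l(k)\ge k+2$ is so large that, for each $x$ in the light child indexed by $y$, the set $C_y(x)\cup B(x,\delta_k\roo_k)$ meets no other light child. This is possible because $F_k$ is free and the cones are closed. The light children lie in $B(z,2\eta\roo_k)$, and all the children are disjoint and contained in their parent. Let $\mu$ be the resulting measure.

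Let $x$ belong to the light child indexed by $y$. The heavy child is contained in $x+\roo_kB(v_k,4\eta)$. Hence it lies in $B(x,\roo_k)$ and misses $C_y(x)\cup B(x,\delta_k\roo_k)$. As $B(x,\roo_k)$ is contained in the parent,
\[
 \frac{\mu\bigl(C_y(x,\roo_k)\cup B(x,\delta_k\roo_k)\bigr)}{\mu(B(x,\roo_k))}\le\frac{q_k/\#F_k}{1-q_k}\le2\eps_k=o(f(\roo_k)).
\]
Starting from a ball of level $k$, the probability of always choosing the heavy child is $\prod_{j\ge k}(1-q_j)=0$. Thus almost every point lies in infinitely many light children, and $L=0$ there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Apply Theorem \ref{thm:main}(1) with $\delta(r)=r^a/4$ and $f(r)=r^{ad+\eps}$, for all rational $a,\eps>0$. At almost every $x$ we have $t\le n$ and, for each such pair and all small $r$,
\begin{equation}\label{eq:twoballs}
 \inf_{C\in\CC}\mu(C(x,r))\ge r^{ad+\eps}\mu(B(x,r))-\mu(B(x,r^{1+a})).
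\end{equation}

Suppose $s>d$. The last term is at most $r^{(s-\eps)(1+a)}$ for small $r$. If $a>(t-s)/(s-d)$ and $\eps$ is small, the right-hand side is therefore at least $\frac12r^{t+ad+2\eps}$ for all small $r$. Hence
\[
 \udim_\CC(\mu,x)\le t+d\,\frac{t-s}{s-d}=s\,\frac{t-d}{s-d}.
\]
For any $a>0$ and small $\eps$, the right-hand side of \eqref{eq:twoballs} is at least $\frac12r^{s+ad+2\eps}$ at the small radii where $\mu(B(x,r))\ge r^{s+\eps}$. Hence $\ldim_\CC(\mu,x)\le s$.

Suppose $s\le d<t$. Take $\sigma>d$ and $a>0$ with $\sigma(1+a)<t$. The inequality $\mu(B(x,r))\ge r^\sigma$ holds for arbitrarily small $r$. It cannot hold along a whole sequence $r,r^{1+a},r^{(1+a)^2},\dots$, since that would give $t\le\sigma(1+a)$. So there are arbitrarily small $r$ such that it holds at $r$ and fails at $r^{1+a}$. If $\eps<a(\sigma-d)$, then \eqref{eq:twoballs} gives $\ldim_\CC(\mu,x)\le\sigma+ad+\eps$. Let $\eps\downarrow0$, $a\downarrow0$, and $\sigma\downarrow d$.
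\end{proof}

\section{General measures on narrow cones}

Throughout this section, $1\le m\le n-1$ and $0<\alpha\le1$. Under natural assumptions on the measure, the ball at the vertex can be removed.

\begin{theorem}\label{thm:rates}
Let $\mu$ be a measure on $\R^n$ and $f$ a gauge.

(1) If $\mu$ is purely $m$-unrectifiable and $\int_0^1f(r)\,dr/r<\infty$, then for $\mu$-almost all $x$,
\[
 \limsup_{r\downarrow0}R_C(x,r)/f(r)=\infty\quad\text{for every }C\in\CC_\alpha.
\]

(2) Suppose that $s>m$ and $\mu(B(x,\delta r))\le K\delta^s\mu(B(x,r))$ for all $x\in\spt(\mu)$ and $0<\delta,r\le1$. If $\int_0^1f(r)^{1-m/s}\,dr/r<\infty$, then for $\mu$-almost all $x$,
\[
 \lim_{r\downarrow0}R_{\CC_\alpha}(x,r)/f(r)=\infty.
\]
\end{theorem}

In the next two theorems, $s=\ldimloc(\mu,x)$ and $t=\udimloc(\mu,x)$. We write $\med$ for the median of three numbers.

\begin{theorem}\label{thm:narrow}
Let $\mu$ be a measure on $\R^n$. The following hold for $\mu$-almost all $x$.

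(1) If $t>m$, then $\ldim_{\CC_\alpha}(\mu,x)\le\max\{s,m\}$.

(2) If $s>m$, then $\udim_{\CC_\alpha}(\mu,x)\le s(t-m)/(s-m)$.

(3) If $\mu$ is purely $m$-unrectifiable, then $\ldim_C(\mu,x)\le\med\{s,m,t\}$ for every $C\in\CC_\alpha$.
\end{theorem}

When $s>m$, the cone need not have interior points.

\begin{theorem}\label{thm:rough}
Let $\mu$ be a measure on $\R^n$ and $C$ a cone.

(1) Suppose that $V\setminus\{0\}\subset C\cup(-C)$ for all $V$ in a Borel subset of $G(n,n-m)$ of positive measure. Then $\ldim_C(\mu,x)=s$ and $\udim_C(\mu,x)\le s(t-m)/(s-m)$ for $\mu$-almost all $x$ with $s>m$.

(2) If $\LL^n(C)=0$ and $s>n-1$ almost everywhere, then $\mu(C(x))=0$ for $\mu$-almost all $x$.
\end{theorem}

\begin{corollary}\label{cor:plane}
If $\mu$ has exact dimension greater than $n-1$, then \eqref{eq:dim} holds almost everywhere if and only if $\LL^n(C)>0$.

If $C\subset\R^2$ and $0<s\le2$, then \eqref{eq:dim} holds almost everywhere for all measures of exact dimension $s$ if and only if either $C\cup(-C)\supset\R^2\setminus\{0\}$, or $s>1$ and $\LL^2(C)>0$.
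\end{corollary}

\begin{remark}
(1) In \cite[Theorem 3.4]{FKS} it is stated that for purely $m$-unrectifiable measures the family of all symmetric cones $X(V,\alpha)$ computes the lower local dimension at almost all points with $t\ge m$. The question in \cite[Remark 3.5(1)]{FKS} is whether non-symmetric cones do the same. By Theorem \ref{thm:narrow}(1), they do if $s\ge m$ and $t>m$. In the remaining cases the statement can fail even for symmetric cones: see Proposition \ref{prop:moran} for $s<m$ and Proposition \ref{prop:curve} for $s=t=m$. If $s=t$, it does hold for each cone separately, whatever the dimension, by Theorem \ref{thm:narrow}(3).

(2) By \cite[Example 5.5]{CKRS}, the ratio $R_{X(V,\alpha)}$ of a purely unrectifiable measure can tend to zero, and \cite[Remark 3.5(2)]{FKS} asks for finer information. Theorem \ref{thm:rates}(1) and Proposition \ref{prop:rates}(1) determine the possible rates. The former is proved by discarding conical annuli, as in Badger and Naples \cite[\S2]{BN}, and its version for symmetric cones can also be deduced from their work.

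(3) The proof of Theorem \ref{thm:rough} uses the relation between cones and $L^2$ norms of projections; compare \cite{Mattila88,MO}. For $n\ge3$ and dimensions at most $n-1$, we do not classify all Borel cones.
\end{remark}

By \eqref{eq:sym}, a set that is $\delta$-free for the single cone $C_{V,\theta,\alpha}$ projects injectively onto an $\alpha\delta$-separated subset of $V^\perp$. A free set for a finite family is a union of free sets for its members. Therefore
\begin{equation}\label{eq:Nm}
 N(\delta)\lesssim\delta^{-m}\quad(0<\delta\le1)\qquad\text{for the family }\CC'_\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
(1) As $\CC'_\alpha$ is finite and $\alpha$ is arbitrary, it is enough to treat one cone $C=C_{V,\theta,\alpha}$. Let $M\ge1$ and let $A$ be a bounded set on which $\mu(C(x,r))\le Mf(r)\mu(B(x,r))$ for all $r\le1/M$. We must show that $\mu(A)=0$.

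Put $C_0=\{y:\dist(y,V)\le\alpha|y|/2,\ y\cdot\theta\le0\}$. Then $B(y,\alpha|y|/5)\subset C$ for all $y\in C_0\setminus\{0\}$. Let
\[
 Y_r=\{y:y-x\in C_0\text{ and }r/4<|y-x|\le r/2\text{ for some }x\in A\}.
\]
If $S$ is a maximal $\alpha r/20$-separated subset of $A$, then $Y_r\subset\bigcup_{x\in S}C(x,r)$. The balls $B(x,r)$, $x\in S$, have bounded overlap, so $\mu(Y_r)\lesssim f(r)$ for $r\le1/M$. By Borel--Cantelli, almost every point of $A$ lies in one of the sets $A_l=A\setminus\bigcup_{k\ge l}Y_{2^{-k}}$.

If $x,y\in A_l$ and $0<|x-y|\le2^{-l-1}$, then neither $y-x$ nor $x-y$ is in $C_0$. Thus $\dist(y-x,V)>\alpha|y-x|/2$. It follows that $A_l$ is covered by finitely many Lipschitz graphs over $V^\perp$, and $\mu(A_l)=0$.

(2) For large $k$, apply Lemma \ref{lem:turan} to $\CC'_\alpha$ with $r=2^{-k-1}$, $\eps=2f(2^{-k})$, and $\delta=(f(2^{-k})/K)^{1/s}$. By \eqref{eq:Nm}, $\eps N(\delta)\lesssim f(2^{-k})^{1-m/s}$, which is summable. Moreover, $\mu(B(x,\delta r))\le f(2^{-k})\mu(B(x,2r))$ on the support. So for almost all $x$ and all large $k$,
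\[
 \inf_{C\in\CC_\alpha}\mu(C(x,2^{-k-1}))\ge f(2^{-k})\mu(B(x,2^{-k})).
\]
This gives $\liminf_{r\downarrow0}R_{\CC_\alpha}(x,r)/f(r)\ge1$, and $f$ may be multiplied by any constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:narrow}]
Parts (1) and (2) follow from Corollary \ref{cor:dim} and \eqref{eq:Nm}. Part (3) follows from (1) if $t>m$. If $t\le m$, the median is $t$, and we apply Theorem \ref{thm:rates}(1) with $f(r)=(1+|\log r|)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
By restricting to large open balls, we may assume that $\mu$ has compact support. Let $E_{\sigma,M}$ be the set of points $x$ such that $\mu(B(x,\roo))\le M\roo^\sigma$ for all $\roo>0$. Each point with $s>\sigma$ lies in $E_{\sigma,M}$ for all large $M$. If $\omega$ is the restriction of $\mu$ to a Borel subset of $E_{\sigma,M}$, then $\omega(B(x,\roo))\lesssim\roo^\sigma$ for all $x\in\R^n$. The same bound holds for the standard mollifications $g$ of $\omega$.

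Let $P_Vg$ be the density of the projection of $g$ to $V^\perp$. Suppose $\VV\subset G(n,n-m)$ is compact or open, and let $W$ be the union of its members. By rotation invariance and scaling, $\int\HH^{n-m}|_V\,d\gamma(V)$ is a constant multiple of $|y|^{-m}dy$. Hence
\begin{equation}\label{eq:proj}
\begin{split}
 \int_\VV\|P_Vg\|_2^2\,d\gamma(V)&=\int_\VV\int_V\int g(x)g(x+v)\,dx\,d\HH^{n-m}(v)\,d\gamma(V)\\
 &\le c(n,m)\iint_{y-x\in W}\frac{g(x)g(y)}{|x-y|^m}\,dx\,dy.
\end{split}
\end{equation}
Equality holds if $m=n-1$, since distinct lines meet only at the origin.

(1) Choose a compact set $\VV$ with $\gamma(\VV)>0$ and $W\setminus\{0\}\subset C\cup(-C)$, and let $\sigma>m$. Suppose that $\omega$ is as above, has mass $w$, is carried by a cube of diameter $r$, and satisfies $\omega(C(x))\le a$ for $\omega$-almost all $x$, where $a>0$. We claim that
\begin{equation}\label{eq:rough}
 w\lesssim r^ma^{1-m/\sigma}.
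\end{equation}
If we mollify at a scale less than $r$, the left-hand side of \eqref{eq:proj} is $\gtrsim w^2r^{-m}$ by Cauchy--Schwarz. On the right, the pairs with $|x-y|\le\roo$ contribute $\lesssim w\roo^{\sigma-m}$. Since $W$ is closed, letting the mollification scale tend to zero gives
\[
 w^2r^{-m}\lesssim w\roo^{\sigma-m}+\roo^{-m}(\omega\times\omega)\{(x,y):y-x\in W\}.
\]
As $\omega$ has no atoms, the last measure is at most $2\int\omega(C(x))\,d\omega(x)\le2wa$. The choice $\roo=a^{1/\sigma}$ proves \eqref{eq:rough}.

Let $\tau>\sigma$ and $\beta>\sigma(\tau-m)/(\sigma-m)$, so that $b=m+\beta(1-m/\sigma)-\tau>0$. Put
\[
 A_r=\{x\in E_{\sigma,M}:\mu(B(x,r))\ge r^\tau\text{ and }\mu(C(x,r))\le r^\beta\}.
\]
If a cube $Q$ of diameter $r$ meets $A_r$, then \eqref{eq:rough} gives $\mu(A_r\cap Q)\lesssim r^{b+\tau}\le r^b\mu(Q^*)$. Thus $\mu(A_r)\lesssim r^b$. For almost all $x\in E_{\sigma,M}$ and all small dyadic $r$, it follows that $\mu(B(x,r))\ge r^\tau$ implies $\mu(C(x,r))>r^\beta$. The former inequality holds for infinitely many dyadic $r$ if $\tau>s$, and for all small $r$ if $\tau>t$. Using rational parameters, we let $\sigma\uparrow s$ and $\tau\downarrow s$ or $\tau\downarrow t$ to get the two claims.

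(2) Let $m=n-1$, $\sigma>m$, and $\omega=\mu|_{E_{\sigma,M}}$. Since $\omega$ has finite $m$-energy, almost all of its projections have densities and $\int\|P_V\omega\|_2^2\,d\gamma(V)<\infty$; see \cite[Theorem 9.7]{Mattila95}. The lines meeting $C\setminus\{0\}$ form a null set. Let $\VV$ be an open set containing them. Then $W\setminus\{0\}$ is open and $\|P_Vg\|_2\le\|P_V\omega\|_2$, so the equality in \eqref{eq:proj} and lower semicontinuity give
\[
 \iint_{y-x\in C\setminus\{0\}}\frac{d\omega(x)\,d\omega(y)}{|x-y|^m}\lesssim\int_\VV\|P_V\omega\|_2^2\,d\gamma(V).
\]
The right-hand side can be made arbitrarily small. Hence $(\omega\times\omega)\{y-x\in C\}=0$. The sets $E_{\sigma,M}\times E_{\sigma,M}$ with rational $\sigma>m$ and $M$ cover $\mu\times\mu$-almost all pairs, and Fubini's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
The first statement is Theorem \ref{thm:rough} with $m=n-1$, and it settles the case $s>1$ of the second. If $C\cup(-C)\supset\R^2\setminus\{0\}$, apply Theorem \ref{thm:main}(1) with $\delta\equiv0$, noting that the measures have no atoms. Otherwise some line through the origin misses $C\setminus\{0\}$. For $0<s\le1$, any measure of exact dimension $s$ on this line violates \eqref{eq:dim}.
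\end{proof}

We turn to optimality, beginning with the two integral conditions.

\begin{proposition}\label{prop:rates}
Let $V=\{0\}\times\R^{n-m}$ and $\alpha<\min\{1/6,1/\sqrt n\}$.

(1) If $f$ is a gauge with $\int_0^1f(r)\,dr/r=\infty$, then there is a purely $m$-unrectifiable measure such that $R_{X(V,\alpha)}(x,r)/f(r)\to0$ at every point of its support.

(2) If $m<s<n$, then there are an Ahlfors $s$-regular measure and $C\in\CC_\alpha$ such that $\liminf_{r\downarrow0}R_C(x,r)/f(r)=0$ almost everywhere for each gauge with $\int_0^1f(r)^{1-m/s}\,dr/r=\infty$.
\end{proposition}

\begin{proof}
(1) Let $\lambda=10^{-3}$ and choose $0<q_k\le\frac12$ with $q_k=o(f(\lambda^k))$ and $\sum q_k=\infty$. Choose $e_k\in S^{n-1}$ so that $\sum_{e_k\in U}q_k=\infty$ for every nonempty open $U\subset S^{n-1}$. This can be done by keeping $e_k$ constant on consecutive blocks over which the $q_k$ sum to at least $1$. Let $w_k=0$ if $\dist(e_k,V)\ge\frac12$, and otherwise take $w_k\in V^\perp$ of length $\frac9{10}$. The points $a_k^\pm=w_k\pm e_k$ satisfy
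\[
 \tfrac25\le|a_k^\pm|\le\tfrac{19}{10},\qquad\dist(a_k^\pm,V)\ge\tfrac15|a_k^\pm|,\qquad|a_k^+-a_k^-|=2.
\]
Start with unit mass on $B(0,2)$. A ball $B(z,2\lambda^k)$ passes the proportion $1-q_k$ of its mass to the heavy child $B(z,2\lambda^{k+1})$, and $q_k/2$ to each light child $B(z+\lambda^ka_k^\pm,2\lambda^{k+1})$. Let $\mu$ be the resulting measure.

No vector joining the heavy child to a light sibling lies in $X=X(V,\alpha)$. So if $x,y\in\spt(\mu)$ and $y\in X(x,r)$, then $x$ and $y$ lie in the two different light children of some ball $B(z,2\lambda^k)$. Given $x$ and $r$, choose such a $y$ with $k$ minimal; if there is none, then $R_X(x,r)=0$. We have $r\ge(2-4\lambda)\lambda^k$, so $B(x,r)$ contains the heavy child. Also, $X(x,r)\cap\spt(\mu)$ lies in the two light children. Thus $R_X(x,r)\le2q_k=o(f(r))$.

Let $\Gamma$ be an $m$-dimensional Lipschitz graph. The directions of its chords avoid an open set. Hence there are a nonempty open $U\subset S^{n-1}$ and $j\ge1$ such that, whenever $e_k\in U$, the graph misses one of the two balls $B(z+\lambda^ka_k^\pm,2\lambda^{k+j})$. Both belong to the construction and carry at least the proportion $2^{-j}q_k$ of the mass of $B(z,2\lambda^k)$. Taking the product over the $k$ with $e_k\in U$ in a suitable residue class modulo $j$, we get $\mu(\Gamma)\le\prod(1-2^{-j}q_k)=0$.

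(2) Define $\lambda<\frac12$ by $\lambda^{s-m}=2^{m-n}$. Let $\mu$ be the law of $x=(x',\sum_{j\ge1}\lambda^j\xi_j)$, where $x'$ is uniform on $[0,1]^m$, the digits $\xi_j$ are uniform on $\{0,1\}^{n-m}$, and all are independent. This measure is Ahlfors $s$-regular. Let $\theta\in V$ be the unit vector whose last $n-m$ coordinates are equal and positive, and put $C=C_{V,\theta,\alpha}$. No vector $u=(u',u'')$ with $u''\in[0,\infty)^{n-m}$ lies in $C_{V,\theta,1/\sqrt n}$. Otherwise
\[
 |u|^2\le|u'|^2+(n-m)(u\cdot\theta)^2<\tfrac{n-m+1}n|u|^2\le|u|^2.
\]

Put $\roo_k=(1-2\lambda)\lambda^k$. All points of $\spt(\mu)\cap B(x,\roo_k)$ have the same first $k$ digits as $x$. They therefore avoid $C_{V,\theta,1/\sqrt n}(z)$, where $z=(x',\sum_{j\le k}\lambda^j\xi_j)$. If $\xi_{k+1}=\dots=\xi_{k+l}=0$, then $|x-z|\lesssim\lambda^{k+l}$, and \eqref{eq:shift} gives $R_C(x,\roo_k)\lesssim\lambda^{sl}$.

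As the integral diverges, there are integers $l_k\ge1$ with $\lambda^{sl_k}=o(f(\roo_k))$ and $\sum\lambda^{(s-m)l_k}=\infty$. The events $\{\xi_k\ne0,\ \xi_{k+1}=\dots=\xi_{k+l_k}=0\}$ have probability at least $\frac12\lambda^{(s-m)l_k}$, and any two of them are disjoint or independent. By the Borel--Cantelli lemma for pairwise nonpositively correlated events, infinitely many of them occur almost surely.
\end{proof}

The bounds of Theorem \ref{thm:narrow} are attained, even by the larger symmetric cones. For $n=2$ and $s>1$ this is \cite[Proposition 3.6]{FKS}, whose construction we adapt.

\begin{proposition}\label{prop:moran}
Let $0<s<t<n$, $0<\alpha<1$, and $X=X(\{0\}\times\R^{n-m},\alpha)$. There is a purely $m$-unrectifiable measure such that at every point $x$ of its support the local dimensions are $s$ and $t$, and $\ldim_X(\mu,x)\ge\med\{s,m,t\}$. If $s>m$, then also $\udim_X(\mu,x)\ge s(t-m)/(s-m)$.
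\end{proposition}

\begin{proof}
Given $d_j\in\{0,m,n\}$, let $\mu$ be the law of $\sum_j2^{-j}\xi_j$, where the $\xi_j$ are independent and uniform on $\{0,1\}^{d_j}\times\{0\}^{n-d_j}$. With $S_k=d_1+\dots+d_k$, we have $\mu(B(x,2^{-k}))\asymp2^{-S_k}$ on the support. Our sequences will contain arbitrarily long runs of the value $n$. A Lipschitz graph meets only $O(2^{mi})$ of the $2^{ni}$ equal subcubes of any cube, so $\mu$ will be purely $m$-unrectifiable.

Let $l(k)$ be the least $l\ge k$ with $d_{l+1}=n$. On the support, each of the last $n-m$ coordinates lies in $2^{-k}\mathbb Z+[0,2^{-l(k)}]$. Since $\alpha<1$, the set $X(x,2^{-k-2})\cap\spt(\mu)$ lies within distance $O(2^{-l(k)})$ of $x$. Hence
\begin{equation}\label{eq:moran}
 \mu(X(x,2^{-k-2}))\lesssim2^{-S_{l(k)}}.
\end{equation}

If $s>m$, the bound for $\ldim_X$ is trivial. Alternately use the value $n$ until $S_k/k\ge t$ and the value $m$ until $S_k/k\le s$. At the end $k$ of a run of $n$'s we have $s\,l(k)=tk+m(l(k)-k)+O(1)$. Thus $S_{l(k)}=ks(t-m)/(s-m)+O(1)$, and \eqref{eq:moran} gives the claim.

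If $s\le m$, the median is $u=\min\{m,t\}$. In the $i$th cycle, use the value $0$ until $S_k/k\le s$, and then the value $m$ until $S_k/k\ge u-1/i$. Then use the value $n$ for $i$ steps, and continue with it until $S_k/k\ge t$. Each cycle multiplies $k$ by at least $t/s$, so $i=o(k)$ and the lower and upper limits of $S_k/k$ are $s$ and $t$. Moreover, $S_{l(k)}/k\ge S_{l(k)}/l(k)\ge u-o(1)$, and \eqref{eq:moran} applies again.
\end{proof}

In the critical dimension, the good scales necessarily depend on the direction.

\begin{proposition}\label{prop:curve}
There is a measure $\mu$ on $\R^2$ of exact dimension $1$ which vanishes on all sets of finite length and satisfies
\[
 \lim_{r\downarrow0}\sup_{V\in G(2,1)}\frac{\log\mu\bigl(B(x,r)\cap(x+X(V,\alpha))\bigr)}{\log r}=\infty
\]
for all $x\in\spt(\mu)$ and $0<\alpha<1$.
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. Let $M_j=2^{j!}$ and
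\[
 g_j(u)=b_j^{-1}\exp\bigl(ij^{-1/2}\cos(2\pi M_ju)\bigr),\qquad b_j=\int_0^1\cos\bigl(j^{-1/2}\cos2\pi u\bigr)\,du.
\]
Then $g_j$ has period $1/M_j$ and mean $1$, and $g_j\to1$ uniformly. Also, $\frac12<b_j<1$ and $b_j=1-\frac1{4j}+O(j^{-2})$. So $P_k=g_1\cdots g_k$ has constant modulus $L_k\le2^k$, with $L_k\uparrow\infty$, and $|P_k'|=o(L_kM_k)$ uniformly. The function $g_{j+1}-1$ has a primitive bounded by $3/M_{j+1}$. Integration by parts gives
\[
 \Bigl|\int_a^b(P_{j+1}-P_j)\Bigr|\lesssim\frac{2^j(1+M_j|b-a|)}{M_{j+1}}.
\]
Thus $\Phi(a)=\lim_k\int_0^aP_k$ exists. Suppose $M_{k+2}^{-1}\le|b-a|\le M_k^{-1}$. The terms above with $j\ge k+2$ sum to $o(|b-a|)$, and $P_{k+2}=(1+o(1))P_k(a)$ between $a$ and $b$. Hence, uniformly as $k\to\infty$,
\begin{equation}\label{eq:chord}
 \Phi(b)-\Phi(a)=(1+o(1))P_k(a)(b-a).
\end{equation}

Let $I$ be a compact interval so short that $|\Phi(b)-\Phi(a)|\ge|b-a|$ on $I$, and let $\mu$ be the image of $\LL^1|_I$ under $\Phi$. Since $L_k\to\infty$ and $L_k=M_k^{o(1)}$, \eqref{eq:chord} shows that $\mu(B(x,r))=r^{1+o(1)}$ and $\mu(B(x,r))=o(r)$, uniformly on the support. So $\mu$ has exact dimension $1$ and vanishes on sets of finite length.

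Let $x=\Phi(a)$ with $a\in I$, and let $M_{k+1}^{-1}<r\le M_k^{-1}$ with $k$ large. Take $V$ orthogonal to $P_k(a)$. If $b\in I$ and $\Phi(b)\in B(x,r)$, then $|b-a|\le M_k^{-1}$. If also $\Phi(b)-x\in X(V,\alpha)$, then \eqref{eq:chord} forces $|b-a|<M_{k+2}^{-1}$. The truncated cone therefore has mass at most $2M_{k+2}^{-1}\le2r^{k+2}$.
\end{proof}

\section{Self-similar measures on open cones}

For a self-similar measure, a single chord of the attractor inside the cone is enough for a logarithmic lower bound. Arbitrary overlaps are allowed.

\begin{theorem}\label{thm:overlap}
Let $\mu$ be a self-similar measure on $E\subset\R^n$ and let $C\ne\R^n$ be an open cone. If $(E-E)\cap C\ne\emptyset$, then there is $s<\infty$ such that
\[
 \lim_{r\downarrow0}|\log r|^sR_C(x,r)=\infty
\]
for $\mu$-almost all $x$, and so \eqref{eq:dim} holds. If $E$ is not contained in an $m$-dimensional Lipschitz graph, the same is true for the family $\CC_\alpha$, for every $0<\alpha\le1$.
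\end{theorem}

As in \cite[Remark 4.5]{FKS}, let $s(\mu,\alpha)$ be the infimum of the $s>1$ such that $\liminf_{r\downarrow0}|\log r|^sR_{\CC_\alpha}(x,r)\ge1$ almost everywhere. This exponent is governed by the set of accessible points
\[
 Z(\alpha)=\{x\in E:E\cap C(x)=\emptyset\text{ for some }C\in\CC_\alpha\}.
\]
Let $\WW(\alpha)=\{w\in\Sigma_*:E_w\cap Z(\alpha)\ne\emptyset\}$, and define the dimension of $Z(\alpha)$ relative to the weights by
\[
 D(\alpha)=\inf\Bigl\{q\ge0:\sum_{w\in\WW(\alpha)}p_w^q<\infty\Bigr\}\in[0,1].
\]

\begin{theorem}\label{thm:exponent}
Let $\mu$ be a self-similar measure. Under the open set condition, $s(\mu,\alpha)\le1/(1-D(\alpha))$. Under strong separation, $s(\mu,\alpha)\ge1/(1-D(\alpha'))$ whenever $\alpha<\alpha'\le1$. In the latter case, therefore,
\[
 s(\mu,\alpha)=\frac1{1-D(\alpha)}
\]
at every continuity point $\alpha\in(0,1)$ of the nonincreasing function $D$.
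\end{theorem}

\begin{remark}
(1) The hypotheses of Theorem \ref{thm:overlap} are necessary, since $(E-E)\cap C=\emptyset$ implies $\mu(C(x))=0$ for all $x\in E$.

(2) At a continuity point of $D$, the same formula holds if the exponent is defined with the cones $X(V,\alpha)\setminus H(\theta,\alpha)$ of \cite{FKS}. This follows from the inclusions noted in \S1.

(3) We do not determine the exponent without strong separation. The formula fails for Lebesgue measure on a square, where $s(\mu,\alpha)=1$ although the whole boundary is accessible for small $\alpha$.
\end{remark}

We may assume that $E$ is not a point and, in the proofs of the two theorems, that $\diam(E)=1$. For a family $\CC$, put
\[
 A(r,\eps)=\Bigl\{x:\inf_{C\in\CC}\mu(C(x,r))<\eps\mu(B(x,2r))\Bigr\}.
\]
Suppose that for some $b>0$,
\begin{equation}\label{eq:tail}
 \mu(A(r,\eps))\lesssim\eps^b\qquad(0<r,\eps<1).
\end{equation}
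Then Borel--Cantelli, applied to $A(2^{-k},k^{-s'})$ with $1/b<s'<s$, shows that $|\log r|^sR_\CC(x,r)\to\infty$ almost everywhere for all $s>1/b$.

\begin{proof}[Proof of Theorem \ref{thm:overlap}]
As in \cite{FKS}, we find in each cylinder a subcylinder whose cones contain another subcylinder. To handle overlaps, we then compare the masses of all these pairs at once in $\Sigma$.

Let $O_u$ be the orthogonal part of $f_u$. The closure $G$ of $\{O_u:u\in\Sigma_*\}$ is a compact subsemigroup of the orthogonal group, and hence a group. Take $a,a'\in E$ with $a'-a\in C$. Given $O\in G$, there is a word $w$ with $OO_w$ so close to the identity that $O(f_w(a')-f_w(a))\in C$. By compactness, there is $0<\eta<1$ such that for each $O\in G$ some pair $z,z'\in E$ satisfies $B(O(z'-z),3\eta)\subset C$.

Choose $l$ with $r_{\max}^l\le\eta$. For $u\in\Sigma_*$, take the pair corresponding to $O_u$, and words $h(u),j(u)\in\Sigma_l$ with $z\in E_{h(u)}$ and $z'\in E_{j(u)}$. Then
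\begin{equation}\label{eq:pair}
 E_{uj(u)}\subset C(x,2r_u)\quad\text{whenever }\dist(x,E_{uh(u)})\le\eta r_u.
\end{equation}

Let $A=A(r,\eps)$ and $\roo\le r/2$, and put $T_\roo=\bigcup_{u\in\Lambda_\roo}[uh(u)]$. Take a grid of cubes of diameter $\eta r_{\min}\roo$, and pick $x_Q\in A\cap Q$ in each cube $Q$ that meets $A$. Let $U_Q$ be the set of $u\in\Lambda_\roo$ such that $E_{uh(u)}$ meets $Q$. The cylinders $[uj(u)]$, $u\in\Lambda_\roo$, are disjoint in $\Sigma$. So \eqref{eq:pair} gives
\[
 \nu(T_\roo\cap\pi^{-1}Q)\le p_{\min}^{-l}\sum_{u\in U_Q}p_{uj(u)}\le p_{\min}^{-l}\mu(C(x_Q,r))\lesssim\eps\mu(B(x_Q,2r)).
\]
Summing over the cubes, we get $\nu(T_\roo\cap\pi^{-1}A)\lesssim\eps(r/\roo)^n$.

Let $\lambda=r_{\min}^{l+1}/2$ and $\roo_k=\lambda^kr$ for $k\ge1$. Whether $\iii\in T_{\roo_k}$ is determined by the prefix of $\iii$ in $\Lambda_{\roo_{k+1}}$. Given the prefix in $\Lambda_{\roo_k}$, this event has probability at least $p_{\min}^l$. Hence, for every $k\ge0$,
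\[
 \mu(A)\le\nu\Bigl(\Sigma\setminus\bigcup_{i=1}^kT_{\roo_i}\Bigr)+\sum_{i=1}^k\nu(T_{\roo_i}\cap\pi^{-1}A)\lesssim(1-p_{\min}^l)^k+\eps\lambda^{-nk}.
\]
Choosing $k$ with $\lambda^{nk}\asymp\eps^{1/2}$ gives \eqref{eq:tail} for some $b>0$.

If $E$ lies in no $m$-dimensional Lipschitz graph, then by \eqref{eq:sym} the set $E-E$ meets every cone of the finite family $\CC'_\alpha$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
For the upper bound, let $D(\alpha)<q<1$ and write $\WW=\WW(\alpha)$. Choose $l\ge1$ such that $\sum_{w\in\WW\cap\Sigma_l}p_w^q\le\frac12$. The function $(y,V,\theta)\mapsto\mu(C_{V,\theta,\alpha}(y))$ is lower semicontinuous, and it is positive if $y\in E\setminus Z(\alpha)$. So there is $c>0$ such that $\mu(C(y))\ge c$ for all $C\in\CC_\alpha$, $w\in\Sigma_l\setminus\WW$, and $y\in E_w$.

Let $u\in\Lambda_r$, $\iii\in[u]$, and $x=\pi(\iii)$. Divide the part of $\iii$ after $u$ into blocks of length $l$. Suppose $\iii$ begins with $uvw$, where $v$ is a concatenation of blocks and the block $w$ is not in $\WW$. Since $\mu\ge p_{uv}f_{uv}\mu$ and $\CC_\alpha$ is invariant under orthogonal maps, $\mu(C(x,r))\ge cp_up_v$ for all $C\in\CC_\alpha$.

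Consequently, if $\inf_C\mu(C(x,r))<cp_u\tau$, then the shortest initial concatenation $v$ with $p_v<\tau$ consists of blocks from $\WW$. Given $u$, the probability of this is at most
\[
 \tau^{1-q}\sum_{k\ge0}\Bigl(\sum_{w\in\WW\cap\Sigma_l}p_w^q\Bigr)^k\le2\tau^{1-q}.
\]
Let $B_u$ be a ball of radius $3r$ centred in $E_u$. By the open set condition, the balls $B_u$, $u\in\Lambda_r$, have bounded overlap \cite[\S5.3]{Hutchinson}. Taking $\tau=\eps\mu(B_u)/(cp_u)$ and using H\"older's inequality, we obtain
\[
 \mu(A(r,\eps))\lesssim\eps^{1-q}\sum_{u\in\Lambda_r}p_u^q\mu(B_u)^{1-q}\lesssim\eps^{1-q}.
\]
This is \eqref{eq:tail} with $b=1-q$, and the upper bound follows.

Now assume strong separation. There is $c>0$ such that $E\cap B(x,cr_u)\subset E_u$ for all $x\in E_u$. Moreover, $\mu(B(x,Kr_u))\asymp p_u$ for $x\in E_u$ and each fixed $K>0$. Let $w\in\WW(\alpha')$ and $x\in E_{uw}$. There are $z\in E_{uw}$, $V$, and $\theta$ such that $C_{V,\theta,\alpha'}(z)$ misses $E_u$. By \eqref{eq:shift}, $E_u\cap C_{V,\theta,\alpha}(x)\subset B(x,Kr_{uw})$. Hence
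\begin{equation}\label{eq:small}
 R_{\CC_\alpha}(x,cr_u)\lesssim p_w.
\end{equation}

We may assume that $D(\alpha')>0$. Let $0<q<D(\alpha')$ and $1<s<1/(1-q)$, and put $\WW_\eps=\{w\in\WW(\alpha'):p_w\le\eps<p_{w^-}\}$. Each nonempty word of $\WW(\alpha')$ lies in $\WW_\eps$ for some $\eps=p_{\max}^j$. By the definition of $D(\alpha')$, it follows that $\#\WW_\eps\ge\eps^{-q}$ for a sequence of $\eps$ tending to zero. For these $\eps$, the disjoint cylinders $[w]$, $w\in\WW_\eps$, have total measure $\gtrsim\eps^{1-q}$, and their lengths are at most an integer $h\asymp\log(1/\eps)$.

Let $k$ run over the multiples of $h$ in $[\eps^{-1/s},2\eps^{-1/s}]$. The events that the first $k$ symbols of $\iii$ are followed by a word of $\WW_\eps$ are independent. Their probabilities have sum $\gtrsim\eps^{1-q-1/s}/h\to\infty$, so one of them occurs with probability tending to $1$. For almost every $\iii$ this happens for infinitely many $\eps$ in the sequence. By \eqref{eq:small}, such an $\iii$ has prefixes $u$ of arbitrarily large length $k$ with
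\[
 R_{\CC_\alpha}(\pi(\iii),cr_u)\lesssim k^{-s}\asymp|\log(cr_u)|^{-s}.
\]
Thus $s(\mu,\alpha)\ge s$, which gives the lower bound.
\end{proof}

We end with the example singled out in \cite[Remark 4.5]{FKS}. The related problem of finding large subsets of this set on Lipschitz graphs is studied in \cite{DGW}.

\begin{proposition}
Let $n=2$ and $m=1$. The natural measure $\mu$ on the four corner Cantor set satisfies $s(\mu,\alpha)\asymp1/\alpha$ for $0<\alpha\le1$, with absolute constants.
\end{proposition}

\begin{proof}
The maps are $x\mapsto(x+3a)/4$, $a\in\{0,1\}^2$, and we label them by the digits $a_1+2a_2\in\{0,1,2,3\}$. All weights are $\frac14$, so $4^{D(\alpha)}$ is the growth rate of $\#(\WW(\alpha)\cap\Sigma_k)$. By Theorem \ref{thm:exponent} and monotonicity, it suffices to show that $1-D(\alpha)\asymp\alpha$ for small $\alpha$.

The functional $P(x)=(x_1+2x_2)/3$ has norm less than $1$, and $P(\pi(\iii))=\sum_ki_k4^{-k}$. Let $l\ge2$, and suppose that the coding of $x$ contains neither $l$ consecutive $0$'s nor $l$ consecutive $3$'s. If the coding of $y\in E$ first differs from that of $x$ in position $k+1$, then
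\[
 \dist(y-x,\ker P)\ge|P(y-x)|\ge4^{-k-1-l}\ge4^{-l-2}|y-x|.
\]
So $x\in Z(\alpha)$ if $\alpha\le4^{-l-2}$. Let $b_k$ be the number of words of length $k$ without such runs; each of them extends to an infinite one. Then $b_{k+1}\ge4b_k-2b_{k+1-l}$, where terms with a negative index are zero. The number $\lambda=4(1-4^{1-l})$ satisfies $\lambda^{l-1}\ge4^{l-1}/2$, and hence $4-2\lambda^{1-l}\ge\lambda$. By induction, $b_{k+1}\ge\lambda b_k$. Taking $l$ as large as possible gives $1-D(\alpha)\lesssim4^{-l}\lesssim\alpha$.

Conversely, $Z(\alpha)$ is covered by the finitely many sets $Z_C=\{x\in E:E\cap C(x)=\emptyset\}$ with $C=C_{V,\theta,\alpha/2}\in\CC'_\alpha$. Fix such a cone. The projection $Y$ of $E$ to $V^\perp$ is a union of four translates of $Y/4$. If they were disjoint, the $\eps$-neighbourhood and the $4\eps$-neighbourhood of $Y$ would have the same length for small $\eps$, which is impossible. So there are $z,z'$ in different first level pieces of $E$ with $z'-z\in V$. We have $|z'-z|\ge\frac12$, and we may assume that $(z'-z)\cdot\theta\le0$. Then $z'\in C(x)$ whenever $|x-z|\le\alpha/8$.

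It follows that $E_w\cap Z_C=\emptyset$ for some $w\in\Sigma_l$ with $4^{-l}\asymp\alpha$. As the maps are homotheties, $w$ does not occur in the coding of any point of $Z_C$. In a random word, two prescribed occurrences of $w$ at distance $j<l$ have probability at most $4^{-l-j}$. By Bonferroni's inequality, a random word of length $2l$ contains $w$ with probability at least $l4^{-l}(1-\sum_{j\ge1}4^{-j})=\frac23l4^{-l}$. The proportion of words of length $2lk$ that avoid $w$ is thus at most $\exp(-\frac23lk4^{-l})$. Therefore $1-D(\alpha)\gtrsim4^{-l}\asymp\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.

\bibitem{BN} M.~Badger and L.~Naples, \emph{Radon measures and Lipschitz graphs}, Bull. Lond. Math. Soc. \textbf{53} (2021), 921--936.

\bibitem{CKRS} M.~Cs\"ornyei, A.~K\"aenm\"aki, T.~Rajala, and V.~Suomala, \emph{Upper conical density results for general measures on $\R^n$}, Proc. Edinb. Math. Soc. \textbf{53} (2010), 311--331.

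\bibitem{Dabrowski} D.~D\c{a}browski, \emph{Cones, rectifiability, and singular integral operators}, Rev. Mat. Iberoam. \textbf{38} (2022), 1287--1334.

\bibitem{DGW} B.~Davey, S.~Ghinassi, and B.~Wilson, \emph{Self-similar sets and Lipschitz graphs}, arXiv:2407.04837.

\bibitem{FKS} D.-J. Feng, A.~K\"aenm\"aki, and V.~Suomala, \emph{Local conical dimensions for measures}, Math. Proc. Cambridge Philos. Soc. (2013). Statements and numbering are quoted from arXiv:1204.5886.

\bibitem{Furstenberg} H.~Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 405--422.

\bibitem{Hutchinson} J.~E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{KRS} A.~K\"aenm\"aki, T.~Rajala, and V.~Suomala, \emph{Local homogeneity and dimensions of measures}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{16} (2016), 1315--1351.

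\bibitem{KSS} A.~K\"aenm\"aki, T.~Sahlsten, and P.~Shmerkin, \emph{Dynamics of the scenery flow and geometry of measures}, Proc. Lond. Math. Soc. \textbf{110} (2015), 1248--1280.

\bibitem{Katona} G.~O.~H. Katona, \emph{Probabilistic inequalities from extremal graph results (a survey)}, Ann. Discrete Math. \textbf{28}, 159--170.

\bibitem{MO} H.~Martikainen and T.~Orponen, \emph{Characterising the big pieces of Lipschitz graphs property using projections}, J. Eur. Math. Soc. \textbf{20} (2018), 1055--1073.

\bibitem{Mattila88} P.~Mattila, \emph{Distribution of sets and measures along planes}, J. London Math. Soc. \textbf{38} (1988), 125--132.

\bibitem{Mattila95} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{SSS} T.~Sahlsten, P.~Shmerkin, and V.~Suomala, \emph{Dimension, entropy and the local distribution of measures}, J. Lond. Math. Soc. \textbf{87} (2013), 247--268.

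\end{thebibliography}

\end{document}
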